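\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{|\textnormal{D}|}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\QG}{\textnormal{(QG)}}
\newcommand{\TD}{\textnormal{(TD)}}

\title[Uniform estimates for the critical quasi-geostrophic equation]
{Uniform global estimates for the critical quasi-geostrophic equation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the solution of the critical dissipative quasi-geostrophic equation with a large datum in $\dot B^0_{\infty,1}(\RR^2)$ is bounded in this space, for all time, by a quadratic function of the initial norm, and that its Lipschitz norm is integrable over the whole half-line. More generally, the solution obeys the estimates of the Poisson semigroup in every space $\dot B^s_{p,m}$ with $s>-2$, with a constant that depends on the datum only through its $\dot B^0_{\infty,\infty}$ norm. This range of $s$ is optimal. As a consequence, global well-posedness persists when the series defining the $\dot B^0_{\infty,1}$ norm has bounded terms and diverges sublinearly at high frequencies.
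\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem for the quasi-geostrophic equation with critical dissipation on $\RR^2$,
$$
\QG\left\lbrace
\begin{array}{l}\partial_{t}\theta+v\cdot\nabla\theta+\DD\theta=0,\\
\theta_{|t=0}=\theta^0.
\end{array}
\right.
$$
The unknown $\theta$ is real valued and
$$
v=\Rz^\perp\theta=(-\Rz_2\theta,\Rz_1\theta),\qquad \Rz=\nabla\DD^{-1},\qquad \DD=\sqrt{-\Delta}.
$$
We refer to \cite{CMT} for the geophysical origin of the model. The equation is invariant under $\theta\mapsto\theta(\lambda t,\lambda x)$. The Besov spaces $\dot B^{2/p}_{p,m}$ are therefore critical, and $\dot B^0_{\infty,\infty}$ is the largest of them.

Global regularity for large data is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}. Other proofs can be found in \cite{KN,CoV,CTV,Cas}. Abidi and Hmidi \cite{AH} proved that every datum in the closure of the Schwartz class in $\dot B^0_{\infty,1}$ generates a unique solution in
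\begin{equation}\label{class}
\mathcal C(\RR_+;\dot B^0_{\infty,1})\cap L^1_{\rm loc}(\RR_+;\dot B^1_{\infty,1}).
\end{equation}
Global well-posedness is also known in $H^1$ \cite{DD}, in other critical Besov spaces \cite{DL}, and, by the work of Wang and Zhang \cite{WZ} and of Iwabuchi \cite{Iw}, for decaying data in $B^0_{\infty,m}$ whose dyadic blocks tend to zero. These theorems start from a local solution whose life span depends on the profile of the datum. For large data they give no bound for a critical norm of the solution in terms of the same norm of the datum. Explicit bounds are available for subcritical norms. For instance, $\|\nabla\theta(t)\|_{L^\infty}/\|\nabla\theta^0\|_{L^\infty}$ is bounded by a double exponential of $\|\theta^0\|_{L^\infty}$ in \cite{KNV}, and Choi \cite{Choi} reduced this to a single exponential bound.

Our purpose is to prove scale invariant bounds that are uniform in time and independent of the profile. In the first result no spatial decay is required of the elements of $\dot B^0_{\infty,1}$. The spaces are defined in Section \ref{s:pre}.

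\begin{Theo}\label{Thm1}
Let $\theta^0\in\dot B^0_{\infty,1}$. Then $\QG$ has a unique solution in the class \eqref{class}. It satisfies, with an absolute constant $C$,
\begin{align}
\|\theta\|_{\widetilde L^\infty(\RR_+;\dot B^0_{\infty,1})}&\le C\big(1+\|\theta^0\|_{L^\infty}\big)\|\theta^0\|_{\dot B^0_{\infty,1}},\label{main1}\\
\|\theta\|_{L^1(\RR_+;\dot B^1_{\infty,1})}&\le Ce^{C\|\theta^0\|_{L^\infty}}\|\theta^0\|_{\dot B^0_{\infty,1}}.\label{main2}
\end{align}
The map $\theta^0\mapsto\theta$ is Lipschitz from bounded subsets of $\dot B^0_{\infty,1}$ to $L^\infty(\RR_+;\dot B^0_{\infty,1})$.
\end{Theo}

At the price of larger constants, one can treat all Besov norms at once and replace $L^\infty$ by the weakest critical norm.

\begin{Theo}\label{Thm2}
Let $\theta$ be the solution of Theorem \ref{Thm1} and let $M\ge2+\|\theta^0\|_{\dot B^0_{\infty,\infty}}$. For all $s>-2$ and $p,m,r\in[1,\infty]$,
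\begin{equation}\label{main3}
\|\theta\|_{\widetilde L^r(\RR_+;\dot B^{s+1/r}_{p,m})}\le \exp(C_sM^{11})\,\|\theta^0\|_{\dot B^s_{p,m}},
\end{equation}
where $C_s$ depends only on $s$. For $s=0$ the constant may be replaced by $\exp(CM^{10})$, and by $CM^{11}$ if in addition $r=\infty$. Conversely,
\begin{equation}\label{main4}
\|\theta^0\|_{\dot B^s_{p,m}}\le C_sM^{10}\|\theta\|_{\widetilde L^1(\RR_+;\dot B^{s+1}_{p,m})}.
\end{equation}
For every $s\le-2$, the estimate \eqref{main3} with $p=m=1$ and $r=\infty$ is false, whatever the constant.
\end{Theo}

In particular, each critical norm $\dot B^{2/p}_{p,m}$ of the solution, for example the $\dot H^1$ norm, is bounded for all time by a function of its initial value alone.

The right side of \eqref{main3} is linear in the Besov norm of the datum. This lets us weaken the hypothesis of \cite{AH}, which says that the sums $\sum_{q\le n}\|\Delta_q\theta^0\|_{L^\infty}$ are bounded. Let $X$ be the space of distributions $u=\sum_q\Delta_qu$ with
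$$
\|u\|_X=\sum_{q\in\ZZ}\min(1,2^{-q/2})\|\Delta_qu\|_{L^\infty}<\infty .
$$

\begin{Theo}\label{Thm3}
Let $\theta^0=\sum_q\Delta_q\theta^0$ and $M_n=2+\sup_{q\le n}\|\Delta_q\theta^0\|_{L^\infty}$. Assume that
\begin{equation}\label{V}
\liminf_{n\to+\infty}\ \frac{\exp(M_n^{11})}{n}\sum_{q\le n}\|\Delta_q\theta^0\|_{L^\infty}=0.
\end{equation}
\begin{enumerate}
\item If $\theta^0\in\dot B^0_{\infty,\infty}$, then $\QG$ has a unique solution in
$$
\mathcal C(\RR_+;X)\cap L^\infty(\RR_+;\dot B^0_{\infty,\infty})\cap\mathcal C(]0,\infty[;\dot B^1_{\infty,1}).
$$
\item If $\theta^0\in L^2$, then $\QG$ has a unique weak solution in $L^\infty(\RR_+;L^2)\cap L^2(\RR_+;\dot H^{1/2})$.
\end{enumerate}
\end{Theo}

In the first case \eqref{V} only asks that the sums be $o(n)$ along a subsequence. Growth conditions of this type were introduced by Vishik \cite{V2} for the Euler equation. The blocks need not tend to zero, nor become small. An example is $\lambda\sum_{k\geq1}\cos(2^{k^2}\xi_k\cdot x)$, with any $\lambda\in\RR$ and any unit vectors $\xi_k$. In the second case the datum may lie outside $\dot B^0_{\infty,\infty}$. In fact \eqref{V} defines a dense $G_\delta$ subset of $L^2$, so we obtain an explicit counterpart on $\RR^2$ of the generic uniqueness proved on the torus in \cite{Yu}.

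We do not know whether the growth of the constants in Theorems \ref{Thm1} and \ref{Thm2} is optimal. Also, Theorem \ref{Thm3} says nothing about data whose blocks are all large, such as the self-similar data of \cite{AB}.

The proofs rest on estimates for the transport-diffusion equation
$$
\TD\qquad\partial_t\theta+v\cdot\nabla\theta+\DD\theta=f,\qquad\theta_{|t=0}=\theta^0,
$$
which, unlike those of \cite{AH}, do not involve the Lipschitz norm of $v$. Let $A\ge3$ and $H^\infty=\bigcap_kH^k$. A divergence free field $v\in\mathcal C([0,T];H^\infty)$ is called \emph{$A$-admissible} if there is $t_0\in\RR$ such that, for each $t\ne t_0$, we can write $v=v^\sharp+v^\flat$ with
$$
\|v^\sharp(t)\|_{BMO}\le A,\qquad|v^\flat(t,x)-v^\flat(t,y)|\le A\log\Big(2+\frac{|x-y|}{|t-t_0|}\Big).
$$

\begin{Theo}\label{Thm4}
There are absolute constants $c,C>0$ with the following property. Let $v$ be $A$-admissible and $\beta=c/(A\log A)$. If $\theta$ solves $\TD$ with $f=0$ and $\theta^0\in H^\infty$, then for all $t\in[0,T]$, $j\in\ZZ$ and $p\in[1,\infty]$,
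$$
\|\Delta_j\theta(t)\|_{L^p}\le C\sum_{k\in\ZZ}2^{-\beta|j-k|}\|\Delta_k\theta^0\|_{L^p}.
$$
\end{Theo}

The part $k<j$ of this inequality is a form of the H\"older estimate of \cite{CV,KN}. The part $k>j$ limits the transfer from high to low frequencies, and it gives access to spaces of regularity zero. The idea of transporting each dyadic block of the datum separately comes from Vishik \cite{V1} and from Hmidi and Keraani \cite{HK}. For Theorem \ref{Thm1} we combine it with a time dependent modulus of continuity. For Theorem \ref{Thm2} we also use a localized form of the $\dot H^{-1/2}$ energy of \cite{Res,Mar1}. We then pass from very small indices $s$ to all $s>-2$ by means of the quadratic structure of the equation.

Section \ref{s:pre} collects the notation and some standard tools. Section \ref{s:loc} contains two localization estimates, from which Theorem \ref{Thm4} is deduced in Section \ref{s:4}. Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{s:1}, \ref{s:2} and \ref{s:3}.

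\section{Preliminaries}\label{s:pre}
Unless stated otherwise, $C$, $c$ and the constants implied by $\lesssim$ are absolute. We write $\|\cdot\|_p$ for the $L^p$ norm and $[\,\cdot\,]_\beta$ for the H\"older seminorm. We also set $\langle x\rangle=(1+|x|^2)^{1/2}$, $J=(1-\Delta)^{1/2}$ and $h_\rho=\rho^{-2}h(\cdot/\rho)$.

Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$. Put $S_q=\chi(2^{-q}\textnormal D)$ and $\Delta_q=S_{q+1}-S_q$, and define
$$
\|u\|_{\dot B^s_{p,m}}=\big\|2^{qs}\|\Delta_qu\|_p\big\|_{\ell^m(\ZZ)},\qquad
\|u\|_{\widetilde L^r(\RR_+;\dot B^s_{p,m})}=\big\|2^{qs}\|\Delta_qu\|_{L^r(\RR_+;L^p)}\big\|_{\ell^m(\ZZ)}.
$$
The space $\dot B^0_{\infty,1}$ consists of all $u=\sum_q\Delta_qu$ with finite norm. It contains $H^\infty$, it embeds in $L^\infty$, and $\Rz$ acts on it block by block. For $t>0$ we let $j(t)$ be the integer such that $1\le2^{j(t)}t<2$.

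A \emph{smooth solution} is a solution which is $\mathcal C^1$ in time with values in $H^\infty$. Every $\theta^0\in H^\infty$ generates a global smooth solution of $\QG$, see \cite{DD}.

Recall that
$$
\DD f(x)=\frac1{2\pi}\,{\rm p.v.}\int\frac{f(x)-f(x+z)}{|z|^3}\,dz.
$$
Fix a smooth radial $\phi\ge0$ of integral $1$, supported in the unit ball. There is $\kappa\in]0,1]$ such that $(2\pi|z|^3)^{-1}\ge\kappa\rho^{-1}\phi_\rho(z)$ for all $\rho>0$. Hence, if $f$ attains its maximum at $x$,
\begin{equation}\label{max}
\DD f(x)\ge\frac\kappa\rho\big(f(x)-\phi_\rho*f(x)\big).
\end{equation}

Let $v$ be divergence free and bounded together with its space derivatives, and let $U(t,\sigma)$ be the solution operator of $\TD$ with $f=0$. By the maximum principle \cite{CC} it preserves positivity and constants, and it is a contraction on every $L^p$. Its adjoint is the operator of the same kind obtained by reversing the time and the sign of $v$. For fixed $(t,x)$ and $\sigma<t$ we have
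\begin{equation}\label{kernel}
U(t,\sigma)f(x)=\int f\mu_\sigma,\qquad\int\mu_\sigma=1,\qquad0\le\mu_\sigma\lesssim(t-\sigma)^{-2}.
\end{equation}
The last bound follows from the argument of Nash \cite{Nash}. The energy identity and the inequality $\|g\|_2^3\lesssim\|g\|_1\|g\|^2_{\dot H^{1/2}}$ give $\|U(t,\sigma)\|_{L^1\to L^2}\lesssim(t-\sigma)^{-1}$, and the same holds for the adjoint.

The next lemma is a frequency localized maximum principle, in the spirit of \cite{WZ}.

\begin{lem}\label{l:block}
Let $v$ be as above and let $g$ be a bounded solution of $\TD$ with spectrum in $\{\frac342^j\le|\xi|\le\frac832^j\}$. Then for $p\in[1,\infty]$,
$$
\|g(t)\|_p\le e^{-c2^jt}\|g(0)\|_p+\int_0^te^{-c2^j(t-\tau)}\|f(\tau)\|_p\,d\tau .
$$
\end{lem}
\begin{proof}
Write $\DD=\Lambda'+\kappa\rho^{-1}(1-\phi_\rho*)$. The operator $\Lambda'$ has a nonnegative symmetric jump kernel, so $\partial_t+v\cdot\nabla+\Lambda'$ generates contractions on $L^p$. We have $\phi_\rho*g=\tilde\phi*g$, where $\tilde\phi=(S_{j+2}-S_{j-1})\phi_\rho$. For $\rho=C2^{-j}$ with $C$ large, $\|\tilde\phi\|_1\le1/2$. The propagator of $\partial_t+v\cdot\nabla+\Lambda'+\kappa\rho^{-1}(1-\tilde\phi*)$ then has norm at most $e^{-\kappa(t-\tau)/(2\rho)}$ on $L^p$, and Duhamel's formula gives the result.
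\end{proof}

If $\theta$ solves $\QG$, then
\begin{equation}\label{eqj}
(\partial_t+S_{j-1}v\cdot\nabla+\DD)\Delta_j\theta=-F_j,\qquad F_j=\Delta_j(v\cdot\nabla\theta)-S_{j-1}v\cdot\nabla\Delta_j\theta .
\end{equation}
The factor $2^{2(j-k)}$ below expresses the classical cancellation in the nonlinearity \cite{Res,Mar1}.

\begin{lem}\label{l:rem}
Let $\theta\in\dot B^0_{\infty,1}\cap\dot B^1_{\infty,1}$ and $1/p=1/p_1+1/p_2\le1$. Then
$$
\|F_j\|_p\lesssim\sum_{k\ge j-4}2^{2(j-k)}\|\Delta_k\theta\|_{p_2}\sum_{l\le k+1}2^l\|\Delta_l\theta\|_{p_1}.
$$
\end{lem}
\begin{proof}
By Bony's decomposition,
\begin{align*}
F_j={}&\sum_{|k-j|\le4}\Big([\Delta_j,S_{k-1}v\cdot\nabla]\Delta_k\theta+\Delta_j(\Delta_kv\cdot\nabla S_{k-1}\theta)\Big)\\
&+\sum_{|k-j|\le1}(S_{k-1}-S_{j-1})v\cdot\nabla\Delta_j\Delta_k\theta+\sum_{|k-l|\le1}\Delta_j(\Delta_kv\cdot\nabla\Delta_l\theta).
\end{align*}
The first two sums are handled by Bernstein's inequality and the bound $\|[\Delta_j,a]b\|_p\lesssim2^{-j}\|\nabla a\|_{p_1}\|b\|_{p_2}$, see \cite{BCD}. In the last sum only $k\ge j-3$ contributes, and we symmetrize in $(k,l)$. The bilinear symbol of $\Delta_kv\cdot\nabla\Delta_l\theta+\Delta_lv\cdot\nabla\Delta_k\theta$ at the frequencies $\eta,\zeta$, with $\xi=\eta+\zeta$, is
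\begin{equation}\label{null}
-(\eta^\perp\cdot\xi)\Big(\frac1{|\eta|}-\frac1{|\zeta|}\Big)=\frac{(\eta^\perp\cdot\xi)\,\big((\eta-\zeta)\cdot\xi\big)}{|\eta||\zeta|(|\eta|+|\zeta|)}.
\end{equation}
This is a quadratic form in $\xi$ whose coefficients are homogeneous of degree $-1$ and smooth for $\eta,\zeta\ne0$. After a cutoff to $|\eta|\approx|\zeta|\approx2^k$, their inverse Fourier transforms have $L^1(\RR^4)$ norm $O(2^{-k})$. The corresponding term is thus bounded by $C2^{2j-k}\|\Delta_k\theta\|_{p_2}\|\Delta_l\theta\|_{p_1}$.
\end{proof}

\begin{lem}\label{l:com}
Let $b$ and $g$ be real, with $b$ bounded and $g\in L^2$, and let $T=\partial_iJ^{-1}$. Then
\begin{gather*}
|\langle g,bTg\rangle|\lesssim\|\nabla b\|_\infty\|g\|^2_{H^{-1/2}},\qquad
|\langle g,bTg\rangle|\lesssim\|b\|_{C^{3/4}}\|g\|^2_{H^{-1/3}},\\
|\langle g,b\Rz_ig\rangle|\lesssim\|\nabla b\|_\infty\|g\|^2_{\dot H^{-1/2}}.
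\end{gather*}
\end{lem}
\begin{proof}
Since $T$ is skew-adjoint, $[b,T]$ is symmetric and $2\langle g,bTg\rangle=\langle g,[b,T]g\rangle$. The commutator theorem of Calder\'on and of Coifman and Meyer \cite{Cal,CM} states that $\|[b,P]\|_{L^2\to L^2}\le C_P\|\nabla b\|_\infty$ if $P$ has a symbol in $S^1_{1,0}$, or is a multiplier homogeneous of degree one and smooth away from the origin. Hence $[b,T]$ maps $L^2$ to $H^1$ with norm $O(\|\nabla b\|_\infty)$. Duality and interpolation give the first bound. The third is proved in the same way.

For the second bound, split $b$ into inhomogeneous dyadic blocks $b_l$, $l\geq-1$. The norm of $[b_l,T]$ is $O(\|b_l\|_\infty)$ on $L^2$ and $O(2^l\|b_l\|_\infty)$ from $H^{-1/2}$ to $H^{1/2}$. It is therefore $O(2^{2l/3}\|b_l\|_\infty)$ from $H^{-1/3}$ to $H^{1/3}$, and we sum over $l$.
\end{proof}

\section{Localization estimates}\label{s:loc}
In this section and the next one, $v$ is $A$-admissible and $L=A\log A$. Admissibility is preserved by scaling and by time reversal. Since $2+R/\sigma\le(2+R/\tau)(1+\tau/\sigma)$, every interval $I$ of length at most $\tau$ satisfies
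\begin{equation}\label{log}
\int_I\log^i\Big(2+\frac R{|\sigma-t_0|}\Big)d\sigma\lesssim\tau\log^i\Big(2+\frac R\tau\Big),\qquad i=1,2,
\end{equation}
uniformly in $t_0$. As in \cite{CV,KN}, we follow an averaged flow. Given $t$, $x_0$ and $R$, let
\begin{equation}\label{path}
\dot y(\sigma)=(\phi_R*v)(\sigma,y(\sigma)),\qquad y(t)=x_0.
\end{equation}
The first estimate says that mass leaves this path at speed $O(L)$.

\begin{prop}\label{p:speed}
Let $0<\tau\le t$, $R\ge L\tau$ and $|x-x_0|\le R$. Let $\mu_\sigma$ be the kernel \eqref{kernel} at $(t,x)$, and put $\Phi_\sigma(z)=\langle(z-y(\sigma))/R\rangle^{1/2}$. Then
$$
\int\Phi_\sigma\mu_\sigma\le C\qquad\text{for }t-\tau\le\sigma<t.
$$
Consequently, for $f\in H^\infty$ and all $x,x'$,
\begin{equation}\label{osc}
|U(t,0)f(x)-U(t,0)f(x')|\lesssim[f]_{1/2}\big(|x-x'|+Lt\big)^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
Set $I(\sigma)=\int\Phi_\sigma\mu_\sigma$. We have $|\nabla\Phi_\sigma|+|\DD\Phi_\sigma|\lesssim1/R$ and $(\partial_\sigma+v\cdot\nabla)\Phi_\sigma=(v-\dot y)\cdot\nabla\Phi_\sigma$. Duhamel's formula, applied first to the bounded function $\Phi_\sigma/(1+\varepsilon\Phi_\sigma)$, gives
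\begin{equation}\label{duh}
I(\sigma)\le2+\frac CR\int_\sigma^t\Big(1+\int|v-\dot y|\,\mu_{\sigma'}\Big)d\sigma'.
\end{equation}
In particular $I$ is bounded.

Fix $\sigma$ and let $W(z)=R^{-2}\langle(z-y)/R\rangle^{-3}$ and $a=c|v^\sharp-\phi_R*v^\sharp(y)|/A$. For $c$ small, the John--Nirenberg inequality on the balls $B(y,2^iR)$, $i\geq0$, gives $\int e^aW\lesssim1$. We integrate the pointwise inequality $a\mu\le\mu\log(\mu/W)+e^aW$ and use \eqref{kernel}. This yields
$$
\int|v^\sharp-\phi_R*v^\sharp(y)|\,\mu_\sigma\lesssim A\log\Big(2+\frac R{t-\sigma}\Big)+AI(\sigma).
$$
For the other part of the field we have directly
\begin{equation}\label{flat}
|v^\flat(z)-\phi_R*v^\flat(y)|\le A\log\Big(2+\frac R{|\sigma-t_0|}\Big)+A\log\Big(1+\frac{|z-y|}R\Big).
\end{equation}
Inserting these bounds in \eqref{duh} and using \eqref{log}, we find
$$
I(\sigma)\le2+C\frac{A\tau}R\log\Big(2+\frac R\tau\Big)+\frac{CA}R\int_\sigma^tI(\sigma')\,d\sigma'.
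$$
Since $R/\tau\ge A\log A$, Gronwall's lemma gives $I\le C$.

For \eqref{osc}, take $\tau=t$, $x_0=x$ and $R=|x-x'|+Lt$. Both values of $U(t,0)f$ then differ from $f(y(0))$ by at most $C[f]_{1/2}R^{1/2}$.
\end{proof}

The second estimate concerns averages.

\begin{lem}\label{l:av}
Let $h$ be a Schwartz function and $g(t)=U(t,0)g(0)$ with $g(0)\in H^\infty$. Then
$$
\|h_R*g(t)\|_\infty\le\|h_R*g(0)\|_\infty+C_h\frac AR\int_0^t\log\Big(2+\frac R{|\sigma-t_0|}\Big)\|g(\sigma)\|_\infty\,d\sigma .
$$
If $v^\flat=0$, the logarithm may be replaced by $1$.
\end{lem}
\begin{proof}
Along the path \eqref{path}, an integration by parts gives
$$
\frac d{d\sigma}(h_R*g)(\sigma,y(\sigma))=\int\Big((\dot y-v(z))\cdot(\nabla h_R)(y-z)-(\DD h_R)(y-z)\Big)g(z)\,dz.
$$
We have $\|\DD h_R\|_1\le C_h/R$. The integral of $|v^\sharp-\phi_R*v^\sharp(y)|$ against $|\nabla h_R(y-\cdot)|$ is at most $C_hA/R$. For $v^\flat$ we use \eqref{flat}. It remains to integrate in time and to note that $x_0$ is arbitrary.
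\end{proof}

\section{Proof of Theorem \ref{Thm4}}\label{s:4}
We begin with the transfer from high to low frequencies.

\begin{prop}\label{p:down}
Put $\ell=1$ if $v^\flat=0$ and $\ell=\log A$ otherwise. Let $f\in H^\infty$ and $g(t)=U(t,0)\Delta_kf$. If $c$ is small enough and $0<\beta\le c/(A\ell)$, then
$$
\|g(t)\|_\infty\le2(1+2^kt)^{-2\beta}\|\Delta_kf\|_\infty,\qquad\|\Delta_jg(t)\|_\infty\lesssim2^{-\beta(k-j)}\|\Delta_kf\|_\infty\quad(j\le k).
$$
\end{prop}
\begin{proof}
We may assume that $k=0$, $\|g(0)\|_\infty=1$ and $\beta\le1/8$. Then $g(0)$ is the divergence of a field of size $O(1)$, so $\|h_R*g(0)\|_\infty\le C_h/R$.

Suppose that there is a first time $t$ at which $\|g(t)\|_\infty=d:=2(1+t)^{-2\beta}$. Changing the sign of $g$ if necessary, we have $g(t,x)=d$ at some point $x$, and
$$
\DD g(t,x)=-\partial_tg(t,x)\le\frac{2\beta d}{1+t}.
$$
Take $R=KA\ell(1+t)$ with $K\geq2$. Lemma \ref{l:av}, the Cauchy--Schwarz inequality and \eqref{log} give
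$$
\|\phi_R*g(t)\|_\infty\le C\,\frac{\log K}{K}\,d.
$$
We fix the absolute constant $K$ so that this is at most $d/2$. By \eqref{max}, $\DD g(t,x)\ge\kappa d/(2R)$, which is a contradiction when $c<\kappa/(4K)$. This proves the first bound.

Now let $j\le0$. We have the two estimates
$$
\|\Delta_jg(t)\|_\infty\lesssim(1+t)^{-2\beta},\qquad\|\Delta_jg(t)\|_\infty\lesssim A\big(2^j(1+t)\big)^{1/2}.
$$
The second is trivial if $2^j(1+t)\ge1$. Otherwise it follows from Lemma \ref{l:av} with $R=2^{-j}$ and from \eqref{log}. We take the geometric mean with weights $1-2\beta$ and $2\beta$. Since $A^{2\beta}\lesssim1$, we obtain $\|\Delta_jg(t)\|_\infty\lesssim2^{\beta j}$.
\end{proof}

For the opposite direction we need the H\"older estimate of \cite{CV,KN} for admissible fields, with a known exponent.

\begin{prop}\label{p:up}
Let $f\in H^\infty$. If $c$ is small enough and $0<\beta\le c/L$, then $[U(t,0)f]_\beta\lesssim[f]_\beta$.
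\end{prop}
\begin{proof}
Let $g=U(\cdot,0)f$. Fix $t>0$ and $x\ne x'$, and put $R=|x-x'|$ and $\tau=\min(t,R/L)$. Let $\mu_\sigma$ and $\mu'_\sigma$ be the kernels at $(t,x)$ and $(t,x')$. Proposition \ref{p:speed} with $x_0=x$ gives $\int\Phi_\sigma(\mu_\sigma+\mu'_\sigma)\le C_1$.

Set $\nu=\mu_{t-\tau}-\mu'_{t-\tau}$ and $\alpha=\int\nu_+=\int\nu_-\le1$. We may assume that $\alpha>0$. The measure $\alpha^{-1}\nu_+(z)\nu_-(z')\,dz\,dz'$ has mass $\alpha$, and the integral of $|z-z'|^{1/2}$ against it is at most $C_1R^{1/2}$. Integrating $g(t-\tau,z)-g(t-\tau,z')$ against this measure and using H\"older's inequality, we get
\begin{equation}\label{hold}
|g(t,x)-g(t,x')|\le\alpha^{1-2\beta}C_1^{2\beta}R^\beta\,[g(t-\tau)]_\beta .
\end{equation}

We claim that $\alpha\le1-c_1/L$ when $\tau=R/L$. It suffices to show that $u(t,x)-u(t,x')\le2-2c_1/L$ for every smooth solution $u$ of the homogeneous equation $\TD$ on $[t-\tau,t]$ with $|u|\le1$. We may assume that $u(t,x)\ge3/4$ and $u(t,x')\le-3/4$. Let $B_\sigma=B(y(\sigma),16C_1^2R)$. Markov's inequality gives
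$$
\mu_\sigma\big(B_\sigma\cap\{u(\sigma)\ge\tfrac12\}\big)\ge\tfrac14,\qquad\mu'_\sigma\big(B_\sigma\cap\{u(\sigma)\le-\tfrac12\}\big)\ge\tfrac14 .
$$
One of the sets $\{u(\sigma)\le0\}$ and $\{u(\sigma)\ge0\}$ fills at least half of $B_\sigma$. Therefore
$$
\int Q\,(\mu_\sigma+\mu'_\sigma)\gtrsim\frac1R,\qquad\text{where}\quad Q(z)=\frac1{2\pi}\int\frac{(u(z)-u(z'))^2}{|z-z'|^3}\,dz'.
$$
Since $(\partial_t+v\cdot\nabla+\DD)u^2=-Q$, Duhamel's formula gives $u(t,x)^2+u(t,x')^2\le2-c_2/L$. The claim follows.

Let $H=\sup_{t\le T}[g(t)]_\beta$, which is finite. For $\beta\le1/4$, the claim and \eqref{hold} give
$$
H\le C_1^{2\beta}\max\big\{[f]_\beta,\ (1-c_1/L)^{1/2}H\big\}.
$$
For $c$ small we have $C_1^{2\beta}(1-c_1/L)^{1/2}<1$, and the result follows.
\end{proof}

The two propositions show that
$$
\|\Delta_jU(t,0)\Delta_k\|_{L^\infty\to L^\infty}\lesssim2^{-\beta|j-k|},\qquad\beta=c/L.
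$$
The same bound holds for the adjoint of $U(t,0)$, because admissibility is preserved by time reversal. It therefore holds on $L^1$, and on every $L^p$ by interpolation. Theorem \ref{Thm4} follows by writing $\theta^0=\sum_{|k-l|\le1}\Delta_l\Delta_k\theta^0$. \hfill$\square$

\section{Proof of Theorem \ref{Thm1}}\label{s:1}
We first prove a smoothing effect and the a priori estimates for smooth solutions. Existence and uniqueness are treated afterwards.

\subsection{Smoothing effect}
The following lemma is a variant of the nonlinear lower bounds of \cite{CoV,CTV}.

\begin{lem}\label{l:touch}
Let $\theta\in H^\infty$, $v=\Rz^\perp\theta$, $\xi=|x-y|$ and $d=\theta(x)-\theta(y)>0$. Assume that
$$
|\theta(x')-\theta(y')|\le d\max(1,|x'-y'|/\xi)^{1/2}\qquad\text{for all }x',y'.
$$
Then $\delta=\DD\theta(x)-\DD\theta(y)$ satisfies $d+|v(x)-v(y)|\lesssim\xi\delta$.
\end{lem}
\begin{proof}
By scaling we take $\xi=1$. The function $f(z)=\theta(x+z)-\theta(y+z)$ attains its maximum $d$ at $0$, and $\delta=\frac1{2\pi}\int(d-f(z))|z|^{-3}dz$. If $k$ is smooth, with $k=O(|z|^{-2})$ and $\nabla k=O(|z|^{-3})$ at infinity, then
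$$
\Big|\int kf\Big|=\Big|\int\big(k(z)-k(z+x-y)\big)\big(\theta(x+z)-\theta(x)\big)dz\Big|\lesssim d\int|\nabla k|\langle z\rangle^{1/2}dz.
$$
For $k=\phi_\rho$, with $\rho$ a large absolute constant, this gives $|\phi_\rho*f(0)|\le d/2$. Thus $d\lesssim\delta$ by \eqref{max}.

Next, $v(x)-v(y)={\rm p.v.}\int Kf$, where $K$ is odd and homogeneous of degree $-2$. The choice $k=(1-\chi)K$ bounds the outer part of this integral by $Cd$. The inner part equals $\int\chi K(f-d)$, which is $O(\delta)$.
\end{proof}

We now use the method of moduli of continuity of \cite{KNV}, with a modulus that depends on time as in \cite{Kis,CZV}.

\begin{prop}\label{p:mod}
There is an absolute constant $\beta_0\in]0,\frac12]$ with the following property. Let $\theta$ be a smooth solution of $\QG$ and let $t,B>0$. Assume that
\begin{equation}\label{hypB}
|\theta(\tau,x)-\theta(\tau,y)|\le B\max(1,2|x-y|/t)^{1/2}\qquad\text{for }\tau\in[t/2,t]\text{ and all }x,y.
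\end{equation}
Then for $2^jt\ge1$,
$$
\|\Delta_j\theta(t)\|_\infty\lesssim B\min\big\{(2^jt)^{-\beta_0/(1+2B)},\ e^{2B}(2^jt)^{-\beta_0}\big\}.
$$
\end{prop}
\begin{proof}
Rescale so that $t=2$. Define $\omega(\xi)>0$ by $\omega e^\omega=2Be^{2B}\xi^{\beta_0}$. Then
$$
\omega(1)=2B,\qquad\xi\omega'=\beta_0\frac\omega{1+\omega}.
$$
In particular $\omega$ increases and $\omega(\xi)\xi^{-1/2}$ decreases. We claim that
$$
\theta(\tau,x)-\theta(\tau,y)<\omega(|x-y|+2-\tau)\qquad\text{for }|x-y|\le1,\ 1\le\tau<2.
$$
By \eqref{hypB}, this holds whenever $|x-y|+2-\tau\ge1$, and in particular at $\tau=1$. Suppose that the claim fails. Since $\theta$ tends to zero at infinity, there is a first time $\tau$ with equality at some pair $(x,y)$. Put $\xi=|x-y|$, $\rho=\xi+2-\tau$ and $d=\omega(\rho)$. We have $0<\xi<\rho<1$.

Let us check the hypothesis of Lemma \ref{l:touch} for two points at distance $\xi'$. It is clear if $\xi'\le\xi$. If $\xi\le\xi'\le1$, it follows from $\omega(\xi'+2-\tau)\le d(\xi'/\xi)^{1/2}$. If $\xi'\ge1$, it follows from \eqref{hypB} and $d\ge2B\xi^{1/2}$.

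At the contact points $\nabla\theta(x)=\nabla\theta(y)=\omega'(\rho)(x-y)/\xi$. Differentiating in time and using the lemma, we obtain
$$
0\le\big(1+|v(x)-v(y)|\big)\omega'(\rho)-\delta\le\Big(C\rho\,\omega'(\rho)\frac{1+d}d-1\Big)\delta=(C\beta_0-1)\delta .
$$
Since $\delta>0$, this is impossible for $\beta_0$ small. The claim is proved.

Letting $\tau\to2$, we get $|\theta(2,x)-\theta(2,y)|\le\omega(|x-y|)$ for $|x-y|\le1$. For $\xi\le1$, the differential equation gives $\omega(\xi)\le2B\xi^{\beta_0/(1+2B)}$, and the definition gives $\omega(\xi)\le2Be^{2B}\xi^{\beta_0}$. For larger distances we have \eqref{hypB}. We conclude by integrating these bounds against the kernel of $\Delta_j$, which has mean zero.
\end{proof}

The rate $\beta_0$ improves by iteration.

\begin{lem}\label{l:smooth}
Let $\theta$ be a smooth solution of $\QG$ such that, for some $G\ge2$,
\begin{equation}\label{hypG}
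\|\Delta_j\theta(t)\|_\infty\le G(1+2^jt)^{-\beta_0}\qquad\text{for all }j,t.
\end{equation}
Let $p\in[1,\infty]$ and assume that $\sup_t\|\Delta_j\theta(t)\|_p\le e_j$, where $e_{j\pm1}\le\sqrt2\,e_j$. Then
$$
\|\Delta_j\theta(t)\|_p\le G^Ce_j(1+2^jt)^{-2}.
$$
\end{lem}
\begin{proof}
Suppose that $\|\Delta_j\theta(t)\|_p\le Ke_j(1+2^jt)^{-\sigma}$ for all $j,t$, with $K\ge1$ and $0\le\sigma\le2$. By Lemma \ref{l:rem} with $p_1=\infty$,
$$
\|F_j(t)\|_p\lesssim GK\sum_{k\ge j-4}2^{2j-k}e_k(1+2^kt)^{-\sigma-\beta_0}\lesssim GK2^je_j(1+2^jt)^{-\sigma-\beta_0}.
$$
Lemma \ref{l:block}, applied to \eqref{eqj}, then gives the same property with $(K,\sigma)$ replaced by $(CGK,\sigma+\beta_0)$. We start from $(1,0)$ and iterate $\lceil2/\beta_0\rceil$ times.
\end{proof}

\subsection{A priori estimates}
Let $\theta$ be a nonzero smooth solution. By the maximum principle $\|v(t)\|_{BMO}\lesssim\|\theta^0\|_\infty$. So $v$ is $A$-admissible, with $A=C(1+\|\theta^0\|_\infty)$ and $v^\flat=0$. Let $\beta=c/A$ with $c$ small, and note that $L^\beta\lesssim1$. Put
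\begin{equation}\label{env}
a_k=\|\Delta_k\theta^0\|_\infty,\qquad e_j=\sum_k2^{-\beta|j-k|}a_k,
\end{equation}
so that $e_{j\pm1}\le2^\beta e_j$. We shall prove that
\begin{equation}\label{envbound}
\|\Delta_j\theta(t)\|_\infty\lesssim e_j\qquad\text{for all }j,t.
\end{equation}
Write $\theta=\sum_k\theta^{(k)}$ with $\theta^{(k)}(t)=U(t,0)\Delta_k\theta^0$. The maximum principle, \eqref{osc} and the inequality $\min(1,z^{1/2})\le z^\beta$ give
\begin{equation}\label{piece}
|\theta^{(k)}(t,x)-\theta^{(k)}(t,y)|\lesssim a_k2^{k\beta}\big(|x-y|+t\big)^\beta .
\end{equation}
Fix $t>0$ and let $n=j(t)$.

Suppose first that $j<n$. Then $t\le2^{-j}$, and we have $\|\Delta_j\theta^{(k)}(t)\|_\infty\lesssim2^{-\beta|j-k|}a_k$. This follows from \eqref{piece} when $k<j$ and from Proposition \ref{p:down} when $k\ge j$. Summing over $k$ gives \eqref{envbound}.

Suppose now that $j\ge n$. On $[t/2,t]$ we bound the increments of $\theta^{(k)}$ by \eqref{piece} when $k<n$, and by the first estimate of Proposition \ref{p:down} when $k\ge n$. Together with the maximum principle, this shows that \eqref{hypB} holds with $B=\min(Ce_n,2\|\theta^0\|_\infty)$. For $c$ small we have $\beta\le\beta_0/(1+2B)$. Proposition \ref{p:mod} then gives
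$$
\|\Delta_j\theta(t)\|_\infty\lesssim2^{-\beta(j-n)}e_n\le e_j.
$$
This proves \eqref{envbound}. Since $\sum_je_j\lesssim A\sum_ka_k$, we obtain \eqref{main1}.

Proposition \ref{p:mod} with $B=2\|\theta^0\|_\infty$ also gives \eqref{hypG} with $G=e^{CA}$. By Lemma \ref{l:smooth},
\begin{equation}\label{E}
\|\Delta_j\theta(t)\|_\infty\le K(1+2^jt)^{-2}\sum_k2^{-\beta|j-k|}a_k,
\end{equation}
with $K=e^{CA}$. Multiplying by $2^j$, integrating in time and summing over $j$, we obtain \eqref{main2}.

\subsection{Existence}\label{ss:ex}
For later use we take $\theta^0\in X\cap\dot B^0_{\infty,\infty}$ and keep the notation \eqref{env}. Set
$$
\theta^0_n(x)=\widehat\phi(2^{-n-3}x)\,(S_n-S_{-n})\theta^0(x).
$$
These are Schwartz functions, and $\Delta_j\theta^0_n\to\Delta_j\theta^0$ locally uniformly. Inspection of the spectra shows that, for all $p$,
\begin{equation}\label{approx}
\|\Delta_j\theta^0_n\|_p\lesssim\sum_{|k-j|\le2}\|\Delta_k\theta^0\|_p .
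\end{equation}
Let $\theta_n$ be the corresponding smooth solutions. Assume that they satisfy \eqref{E}, with the numbers $a_k$ of $\theta^0$ and with $K,\beta$ independent of $n$. This is the case if $\theta^0\in\dot B^0_{\infty,1}$, since $\|\theta^0_n\|_\infty\lesssim\|\theta^0\|_\infty$.

The sequence $(e_j)$ is bounded and $\sum_{j<0}e_j<\infty$. Hence $\|S_{j-1}v_n\|_\infty=O(1+j_+)$, where $j_+=\max(j,0)$, and Lemma \ref{l:rem} gives $\|F_j\|_\infty=O(2^j)$. By \eqref{eqj},
\begin{equation}\label{time}
\|\Delta_j\theta_n(t)-\Delta_j\theta_n(t')\|_\infty\le K'2^j(1+j_+)|t-t'|,
\end{equation}
where $K'$ depends only on $K$, $\beta$ and a bound for $\theta^0$ in $X\cap\dot B^0_{\infty,\infty}$.

By Ascoli's theorem, along a subsequence every block converges locally uniformly on $\RR_+\times\RR^2$. The limits are the blocks of a distribution $\theta=\sum_j\Delta_j\theta$ which satisfies \eqref{E}, \eqref{time} and $\theta(0)=\theta^0$. By \eqref{E}, the functions $\theta_n$, $\nabla\theta_n$, $\DD\theta_n$ and $v_n$ converge locally uniformly for $t>0$. So $\theta$ solves $\QG$. Dominated convergence shows that it belongs to the class of Theorem \ref{Thm3}(1).

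If $\theta^0\in\dot B^0_{\infty,1}$, then $\sum_je_j<\infty$ and $\theta$ belongs to the class \eqref{class}. The estimates \eqref{main1} and \eqref{main2} pass to the limit by Fatou's lemma.

\subsection{Uniqueness and stability}
Uniqueness and the Lipschitz dependence follow from \eqref{main2} and the next lemma. This will complete the proof of Theorem \ref{Thm1}.

\begin{lem}\label{l:stab}
Let $\theta,\tilde\theta\in\mathcal C([t_1,t_2];\dot B^0_{\infty,1})\cap L^1([t_1,t_2];\dot B^1_{\infty,1})$ be two solutions, and let $Y$ be $X$ or $\dot B^0_{\infty,1}$. Set $V=\|\theta\|_{\dot B^1_{\infty,1}}+\|\tilde\theta\|_{\dot B^1_{\infty,1}}$. Then
$$
\|(\theta-\tilde\theta)(t_2)\|_Y\le\exp\Big(C\int_{t_1}^{t_2}V\,dt\Big)\|(\theta-\tilde\theta)(t_1)\|_Y .
$$
\end{lem}
\begin{proof}
Put $w=\theta-\tilde\theta$, $w_k=\|\Delta_kw\|_\infty$ and $d_k=\|\Delta_k\theta\|_\infty+\|\Delta_k\tilde\theta\|_\infty$. We have
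$$
(\partial_t+S_{j-1}v\cdot\nabla+\DD)\Delta_jw=f_j:=S_{j-1}v\cdot\nabla\Delta_jw-\Delta_j(v\cdot\nabla w+\Rz^\perp w\cdot\nabla\tilde\theta).
$$
Bony's decomposition, with the remainders written in divergence form, gives
$$
\|f_j\|_\infty\lesssim V\sum_{|k-j|\le4}w_k+2^j\sum_{k\ge j-4}d_k\sum_{l\le k+1}w_l .
$$
Write $\|w\|_Y=\sum_j\lambda_jw_j$. In both cases $\sum_{j\le k+4}\lambda_j2^j\lesssim\lambda_k2^k$, and $\lambda_k\lesssim\lambda_l$ for $l\le k+4$. Therefore $\sum_j\lambda_j\|f_j\|_\infty\lesssim V\|w\|_Y$. We conclude by Lemma \ref{l:block} and Gronwall's lemma.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{s:2}
By Section \ref{ss:ex}, \eqref{approx} and Fatou's lemma, it suffices to prove \eqref{main3} for smooth solutions. For such a solution the number
$$
A=1+M+\sup_{t>0}\Big(\|\theta(t)\|_{\dot B^0_{\infty,\infty}}+\|(1-S_{j(t)})\theta(t)\|_\infty\Big)
$$
is finite, by the maximum principle. Since $\sum_{k<j(t)}\min(1,2^k|x-y|)\lesssim\log(2+|x-y|/t)$, we have
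\begin{equation}\label{thetalog}
|\theta(t,x)-\theta(t,y)|\lesssim A\log(2+|x-y|/t).
\end{equation}
For the same reason $v$ is $CA$-admissible, with $t_0=0$ and $v^\flat=S_{j(t)}v$. Our first task is to bound $A$ in terms of $M$.

\subsection{A local energy estimate}

\begin{prop}\label{p:ham}
For all $j$ and $t$ we have $\|\Delta_j\theta(t)\|_\infty\lesssim M(1+2^jA^{3/2}t)^{3/2}$.
\end{prop}
\begin{proof}
It suffices to show that
\begin{equation}\label{goal}
\|\Delta_j\theta(t)\|_\infty\lesssim2^{3j/2}M\qquad\text{for }j\ge1,\ t\le A^{-3/2}.
\end{equation}
The general case follows on rescaling by $2^n$, where $n$ is the largest integer with $n\le j-1$ and $2^nA^{3/2}t\le1$.

{\it Step 1: the equation for high frequencies.} Lemma \ref{l:rem} gives $\|F_j\|_\infty\lesssim2^jA^2$. By Lemma \ref{l:block},
$$
\|\Delta_j\theta(t)\|_\infty\le M':=M+CA^{1/2}\qquad\text{for }j\le3,\ t\le A^{-3/2}.
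$$
Note that $M'\lesssim A$ and $M'^2\lesssim AM$. Let $w=(1-S_0)\theta$ and $u=S_0v$. Then $\|\nabla u\|_\infty\lesssim M'$ and
$$
(\partial_t+u\cdot\nabla+\DD)w=f_1+f_2-(1-S_0)(\Rz^\perp w\cdot\nabla w),
$$
where
$$
f_1=[S_0,u\cdot\nabla]S_3\theta,\qquad f_2=-(1-S_0)(\Rz^\perp w\cdot\nabla S_0\theta).
$$
We have $\|f_1\|_\infty\lesssim M'^2\lesssim AM$.

Let $y(t)$ be any trajectory of $u$. Put $\gamma(t,x)=\langle x-y(t)\rangle^{-2}$ and $g=\gamma w$. Then
\begin{equation}\label{eqg}
\partial_tg+u\cdot\nabla g+\gamma\DD w=ag+\gamma f_1+\gamma f_2-\gamma(1-S_0)(\Rz^\perp w\cdot\nabla w),
\end{equation}
where $a=(u-u(t,y(t)))\cdot\nabla\log\gamma$ satisfies $\|a\|_{W^{1,\infty}}\lesssim A$.

{\it Step 2: the linear terms.} We denote by $P_\mu$ any operator whose symbol lies in a fixed bounded subset of $S^\mu_{1,0}$. Such an operator maps $H^\sigma$ to $H^{\sigma-\mu}$ and $B^\sigma_{\infty,\infty}$ to $B^{\sigma-\mu}_{\infty,\infty}$. Since $\gamma$ is a temperate weight with $|\partial^\alpha\gamma|\le C_\alpha\gamma$, conjugating it by $\gamma^{\pm1}$ changes it by an operator $P_{\mu-1}$. See \cite{Hor,Tay} for these facts. The spectrum of $w$ lies in $\{|\xi|\ge3/4\}$, so $\DD$ and $\Rz$ act on $w$ through smooth symbols. Thus
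\begin{equation}\label{conj}
\gamma\DD w=Jg+P_0g,\qquad\gamma\Rz^\perp w=\nabla^\perp J^{-1}g+P_{-1}g,\qquad\|\gamma f_2\|_{H^{-1/2}}\lesssim A\|g\|_{H^{-1/2}}.
\end{equation}
Let $E=\|g\|^2_{H^{-1/2}}$ and pair \eqref{eqg} with $J^{-1}g$. The transport term equals $-\langle g,u\cdot\nabla J^{-1}g\rangle$, which is $O(AE)$ by Lemma \ref{l:com}. Since $\gamma\in L^2$, we obtain
\begin{equation}\label{Eprime}
\tfrac12E'+\|g\|_2^2\le CAE+CAME^{1/2}+I,
\end{equation}
where
$$
I=\int w\,\Rz^\perp w\cdot\nabla(1-S_0)\big(\gamma J^{-1}(\gamma w)\big).
$$

{\it Step 3: the cubic term.} The operator $\gamma^{-2}\nabla(1-S_0)\gamma J^{-1}\gamma$ has order zero and principal symbol $i\xi/|\xi|$. Hence
$$
\nabla(1-S_0)\big(\gamma J^{-1}(\gamma w)\big)=\gamma^2(\Rz w+b),\qquad b=P_{-1}w,\qquad\|b\|_{C^{3/4}}\lesssim A.
$$
Now $\Rz^\perp w\cdot\Rz w=0$ pointwise. By \eqref{conj},
$$
I=\int g\,b\cdot(\nabla^\perp J^{-1}g+P_{-1}g).
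$$
We use Lemma \ref{l:com} and the fact that functions in $C^{3/4}$ are multipliers of $H^{1/2}$. This gives
$$
|I|\le CA\|g\|^2_{H^{-1/3}}\le CAE^{2/3}\|g\|_2^{2/3}\le\|g\|_2^2+CA^{3/2}E.
$$

{\it Step 4: conclusion.} By \eqref{Eprime}, $E'\lesssim A^{3/2}(E+M^2)$. At the initial time,
$$
E^{1/2}\lesssim\|\gamma J^{-1/2}w\|_2\lesssim\|J^{-1/2}w\|_\infty\lesssim M.
$$
Therefore $E\lesssim M^2$ on $[0,A^{-3/2}]$. Given $(t,x)$, choose the trajectory with $y(t)=x$. Let $h$ be the kernel of $\Delta_0$. For $j\ge1$,
$$
|\Delta_j\theta(t,x)|=|\Delta_jw(t,x)|\le E^{1/2}\big\|\langle\cdot\rangle^2h_{2^{-j}}\big\|_{H^{1/2}}\lesssim2^{3j/2}M.
$$
This is \eqref{goal}.
\end{proof}

\subsection{Control of the drift}

\begin{prop}\label{p:A}
We have $A\lesssim M^{10}$.
\end{prop}
\begin{proof}
We may assume that $A$ exceeds a large absolute constant. In particular, the number $L$ associated with the $CA$-admissible field $v$ is at most $A^{3/2}$. For $n\in\ZZ$ put
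$$
t_n=2^{-n}A^{-3/2},\qquad g_n(t)=U(t,0)(1-S_n)\theta^0,\qquad B=M+\sup_n\|g_n(t_n)\|_\infty<\infty .
$$
The maximum principle gives $\|g_n-g_{n+1}\|_\infty\le M$, and hence
\begin{equation}\label{gn}
\|g_n(t)\|_\infty\le iB\qquad\text{for }t\ge t_{n+i},\ i\ge1.
\end{equation}

Fix $n$, let $R=2^{-n}$ and let $t\le t_n$. We have $\|\phi_R*g_n(0)\|_\infty\lesssim M$. Lemma \ref{l:av} and \eqref{gn} give
$$
\|\phi_R*g_n(t)\|_\infty\le CM+CBA^{-1/2}\log A\le CM+B/2 .
$$
The function $q_n=\theta-g_n=U(\cdot,0)S_n\theta^0$ has $[q_n(0)]_{1/2}\lesssim MR^{-1/2}$, and $Lt_n\le R$. So \eqref{osc} gives
\begin{equation}\label{qn}
|q_n(t,x)-q_n(t,x')|\lesssim M(1+|x-x'|/R)^{1/2}.
\end{equation}
Let $\rho=A^{-3/5}R$. Then $\|(\phi_\rho-\phi_R)*q_n(t)\|_\infty\lesssim M$ by \eqref{qn}. By Proposition \ref{p:ham},
$$
\|(\phi_\rho-\phi_R)*\theta(t)\|_\infty\lesssim M\sum_j\min\big\{2^jR,1,(2^j\rho)^{-2}\big\}(1+2^jR)^{3/2}\lesssim M(R/\rho)^{3/2}.
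$$
Altogether,
$$
\|\phi_\rho*g_n(t)\|_\infty\le B':=B/2+CMA^{9/10}.
$$

We evaluate the equation of $g_n$ at an extremum and use \eqref{max}. For almost every $t\le t_n$,
$$
\frac d{dt}\|g_n\|_\infty\le-\frac\kappa\rho\big(\|g_n\|_\infty-B'\big).
$$
We integrate over $[t_{n+1},t_n]$ and use \eqref{gn} with $i=1$. With $\varepsilon=\kappa t_{n+1}/\rho=\frac\kappa2A^{-9/10}$, this gives
$$
\|g_n(t_n)\|_\infty\le B-(1-e^{-\varepsilon})(B-B').
$$
The supremum of the left side over $n$ is $B-M$. Hence $B-B'\le CM/\varepsilon$, that is, $B\lesssim MA^{9/10}$.

Finally, let $t\in[t_{n+1},t_n]$, so that $j(t)\ge n$. By \eqref{gn} and \eqref{qn}, $\|(1-S_j)\theta(t)\|_\infty\lesssim B$ for all $j\ge n$. The same bound follows for $\Delta_j\theta(t)$, $j\geq n$. For $j<n$, Proposition \ref{p:ham} gives $\|\Delta_j\theta(t)\|_\infty\lesssim M$. Thus $A\lesssim B\lesssim MA^{9/10}$, which is the result.
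\end{proof}

\subsection{The Besov estimates}
By Proposition \ref{p:A}, Theorem \ref{Thm4} applies with $\beta=c/(M^{10}\log M)$. By \eqref{thetalog} and Proposition \ref{p:mod}, the bound \eqref{hypG} holds with $G=\exp(CM^{10})$. Lemma \ref{l:smooth} then gives, for all $p$,
\begin{equation}\label{Ep}
\|\Delta_j\theta(t)\|_p\le\min\Big\{C,\frac{\exp(CM^{10})}{(1+2^jt)^2}\Big\}\sum_k2^{-\beta|j-k|}\|\Delta_k\theta^0\|_p .
\end{equation}
By Young's inequality, this proves \eqref{main3} for $|s|\le\beta/2$, with the constants announced for $s=0$.

For the other values of $s$ we introduce
$$
b^p_j=\sup_t\,(1+2^jt)^2\|\Delta_j\theta(t)\|_p,\qquad Y(s,p,m)=\|2^{js}b_j^p\|_{\ell^m}.
$$
The quantity $Y(s,p,m)$ bounds the left side of \eqref{main3} for every $r$. Splitting the integral at $t/2$, we see that
$$
\int_0^te^{-c2^j(t-\tau)}\frac{2^k\,d\tau}{(1+2^k\tau)^2}\lesssim(1+2^jt)^{-2}\qquad\text{for }k\ge j-4.
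$$
Hence Lemmas \ref{l:block} and \ref{l:rem} give, for $1/p=1/p'+1/p''$,
\begin{equation}\label{quad}
b_j^p\lesssim\|\Delta_j\theta^0\|_p+\sum_{k\ge j-4}2^{2(j-k)}b_k^{p''}\sum_{l\le k+1}2^{l-k}\sup_t\|\Delta_l\theta(t)\|_{p'} .
\end{equation}

Fix $s>-2$, $p$ and $m$, and assume that $Z=\|\theta^0\|_{\dot B^s_{p,m}}$ is finite. Let $N$ be the smallest positive integer with $|s|/N\le\beta/2$. For $1\le i\le N$ put
$$
(s_i,p_i,m_i)=\Big(\frac{is}N,\frac{Np}i,\frac{Nm}i\Big),\qquad Y_i=Y(s_i,p_i,m_i).
$$
Interpolating each block between $L^p$ and $L^\infty$, we get $\|\theta^0\|_{\dot B^{s_i}_{p_i,m_i}}\le MZ^{i/N}$. Since $|s_1|\le\beta/2$, the estimate \eqref{Ep} gives
$$
\|\theta\|_{\widetilde L^\infty(\RR_+;\dot B^{s_1}_{p_1,m_1})}\lesssim\beta^{-1}MZ^{1/N},\qquad Y_1\le\exp(CM^{10})Z^{1/N}.
$$
We now apply \eqref{quad} with $(p,p',p'')=(p_{i+1},p_1,p_i)$, and use the inequalities of Young and H\"older for series. The sum over $l$ is controlled because $s_1\le1/2$, and the sum over $k$ because $s_{i+1}\ge\min(s,0)>-2$. We find
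$$
Y_{i+1}\le CMZ^{(i+1)/N}+C_s\beta^{-1}MZ^{1/N}\,Y_i .
$$
By induction, $Y_N\le\exp(CM^{10})(C_sM/\beta)^NZ$. Since $N\le C_sM^{10}\log M$, this proves \eqref{main3}.

We turn to \eqref{main4}, for any solution of Theorem \ref{Thm1}. Proposition \ref{p:A} and Section \ref{ss:ex} give $\|\theta(t)\|_{\dot B^0_{\infty,\infty}}\lesssim M^{10}$. If the right side of \eqref{main4} is finite, then $\liminf_{t\to\infty}\|\Delta_j\theta(t)\|_p=0$. We integrate \eqref{eqj} along the measure preserving flow of $S_{j-1}v$, treating $\DD\Delta_j\theta$ as a source. By Lemma \ref{l:rem},
$$
\|\Delta_j\theta^0\|_p\lesssim\int_0^\infty\big(2^j\|\Delta_j\theta\|_p+\|F_j\|_p\big)dt\lesssim M^{10}\sum_{k\ge j-4}2^{2(j-k)}\,2^k\|\Delta_k\theta\|_{L^1(\RR_+;L^p)} .
$$
Young's inequality gives \eqref{main4}.

\subsection{Optimality of the range}
Let $\theta^0\ne0$ be a real Schwartz function whose spectrum is a compact subset of $\{\eta_1\eta_2>0\}$. All its Besov norms are finite. The solution is bounded in $L^1$ and continuous in time with values in $L^2$. Therefore
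$$
Q(t)=\int\frac{\eta_1\eta_2}{|\eta|^3}\,|\widehat\theta(t,\eta)|^2\,d\eta
$$
is continuous, and $Q(0)>0$.

Take $\xi=(\varepsilon,0)$. The symbol \eqref{null}, divided by $\varepsilon^2$, is bounded by $1/|\eta|$ and tends to $-\eta_1\eta_2/|\eta|^3$ as $\varepsilon\to0$. So $\varepsilon^{-2}\widehat{v\cdot\nabla\theta}(t,\xi)$ is bounded and tends to a fixed nonzero multiple of $Q(t)$. By Duhamel's formula, $\varepsilon^{-2}\widehat\theta(t,\xi)$ has a nonzero limit for each small $t>0$. Taking $\varepsilon=\frac322^j$, where the symbol of $\Delta_j$ equals $1$, we get
$$
\liminf_{j\to-\infty}2^{-2j}\|\Delta_j\theta(t)\|_1>0.
$$
Hence $\|\theta(t)\|_{\dot B^s_{1,1}}=\infty$ for every $s\le-2$. Theorem \ref{Thm2} is proved. \hfill$\square$

\section{Proof of Theorem \ref{Thm3}}\label{s:3}
We keep the notation $a_k=\|\Delta_k\theta^0\|_\infty$.

\subsection{Data with bounded blocks}
In this case \eqref{V} implies that $\theta^0\in X\cap\dot B^0_{\infty,\infty}$. By \eqref{approx} and \eqref{Ep}, the approximate solutions of Section \ref{ss:ex} satisfy \eqref{E}, with $K$ and $\beta$ depending only on a bound for the $\dot B^0_{\infty,\infty}$ norm of the datum. That section therefore provides a solution.

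Let now $\theta$ be any solution in the stated class. For $\tau>0$ we have $\theta(\tau)\in\dot B^0_{\infty,1}$, and $\theta(\tau+\cdot)$ is the solution of Theorem \ref{Thm1} with this datum. It thus satisfies \eqref{E}, with $\|\Delta_k\theta(\tau)\|_\infty$ in place of $a_k$, and \eqref{time}. The constants are uniform for $\tau\le1$. Letting $\tau\to0$ and using dominated convergence, we see that $\theta$ itself satisfies \eqref{E} and \eqref{time}.

In the rest of this subsection $C$ may depend on the solutions, but not on $n\ge1$. Since $(a_k)$ is bounded, the two estimates give
\begin{gather*}
\int_{2^{-n}}^\infty\|\theta\|_{\dot B^1_{\infty,1}}dt\le C\sum_{j,k}\frac{2^{-\beta|j-k|}a_k}{1+2^{j-n}}\le C\Big(1+\sum_{k\le n}a_k\Big),\\
\|\theta(2^{-n})-\theta^0\|_X\le C\sum_j\min(1,2^{-j/2})\min\big(1,2^{j-n}(1+j_+)\big)\le Cn2^{-n/2}.
\end{gather*}
If $\tilde\theta$ is a second solution and $t\ge2^{-n}$, Lemma \ref{l:stab} on $[2^{-n},t]$ yields
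$$
\|\theta(t)-\tilde\theta(t)\|_X\le Cn2^{-n/2}\exp\Big(C\sum_{k\le n}a_k\Big).
$$
By \eqref{V}, the right side tends to zero along a subsequence. Hence $\theta=\tilde\theta$.

\subsection{Data of finite energy}
Weak solutions exist by \cite{Res}. Let $\theta$ be any of them, and let $\theta_n$ be the smooth solution with datum $S_n\theta^0\in H^\infty$. Theorem \ref{Thm2} with $s=0$, $p=\infty$ and $m=r=1$ gives
$$
V_n:=\int_0^\infty\|\nabla v_n\|_\infty\,dt\le\exp(CM_n^{10})\sum_{k\le n}a_k\lesssim\exp(M_n^{11})\sum_{k\le n}a_k .
$$
We compare the two solutions in $\dot H^{-1/2}$, as in \cite{Mar2}. The difference $w=\theta-\theta_n$ solves
$$
\partial_tw+\DD w=-\operatorname{div}\big(\theta\,\Rz^\perp w+w\,v_n\big).
$$
Since $\dot H^{1/2}\subset L^4$, the field under the divergence belongs to $L^1_{\rm loc}(\RR_+;L^2)$. Also $\Rz w\in L^\infty(\RR_+;L^2)$. We may therefore pair the equation with $\DD^{-1}w$, by first restricting to frequencies in a compact annulus and then removing the restriction. As $\Rz^\perp w\cdot\Rz w=0$, we obtain
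$$
\|w(t)\|^2_{\dot H^{-1/2}}\le\|w(0)\|^2_{\dot H^{-1/2}}+2\int_0^t\langle w,v_n\cdot\Rz w\rangle\,d\tau .
$$
Lemma \ref{l:com} and Gronwall's lemma give
$$
\sup_t\|\theta(t)-\theta_n(t)\|_{\dot H^{-1/2}}\lesssim2^{-n/2}e^{CV_n}\|\theta^0\|_2 .
$$
By \eqref{V}, the right side tends to zero along a subsequence which does not depend on $\theta$. All weak solutions are thus limits of the same sequence, and they coincide. \hfill$\square$

\end{document}
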